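\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ka}{\kappa}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\br}{\mathbf r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bw}{\mathbf w}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\sP}{\mathsf P}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Exact rates for weak quenched limits]{Exact rates in the weak quenched limit theorem for transient one-dimensional random walk in a random environment}
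\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a transient random walk in an i.i.d.\ environment on $\Z$ with exponent $\ka\in(0,2)$, the quenched law of the centered hitting time of $n$ is known to converge in distribution to the law of a sum of exponential variables with Poisson weights. We show that, once the lattice is smoothed out, the convergence holds in total variation, and we determine its speed. Under regularity conditions on the environment, the expected distance to the limit under an optimal coupling has exact order $n^{-1}\log n$ if $\ka<1$, $n^{-1}(\log n)^2$ if $\ka=1$, and $n^{1-2/\ka}$ if $\ka>1$. The order is the same for total variation and for the Prohorov metric. Under the classical assumptions alone, the convergence can be arbitrarily slow.
\end{abstract}

\maketitle

\section{Introduction}

An environment on $\Z$ is a sequence $\w=(\w_x)_{x\in\Z}$ of numbers in $[0,1]$. The random walk in this environment starts at $0$, and from $x$ it jumps to $x+1$ with probability $\w_x$ and to $x-1$ otherwise. Its law $P_\w$ is the \emph{quenched} law. The environment is itself random, and $P$ and $E$ will refer to the environment together with any auxiliary variables. Put $\rho_x=(1-\w_x)/\w_x$, and let $T_n$ be the hitting time of $n$. The following hypotheses are in force throughout.

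\begin{asm}\label{a1}
The variables $\w_x$ are i.i.d.
\end{asm}
\begin{asm}\label{a2}
$E[\log\rho_0]\in[-\infty,0)$.
\end{asm}
\begin{asm}\label{a3}
The law of $\log\rho_0$ is non-lattice, and for some $\ka\in(0,2)$ we have $E[\rho_0^\ka]=1$ and $E[\rho_0^\ka\log\rho_0]<\infty$.
\end{asm}

Kesten, Kozlov and Spitzer \cite{KKS} proved that $T_n$ then has a $\ka$-stable limit after averaging over the environment. For a fixed typical environment there is no limit law \cite{PZ,Pet}. What survives is a limit for the random probability measure
\[
\bar\mu_{n,\w}=P_\w\Bigl(\frac{T_n-E_\w T_n}{n^{1/\ka}}\in\cdot\Bigr).
\]
Let $N_{\lambda,\ka}$ be a Poisson process on $(0,\infty)$ with intensity $\lambda x^{-\ka-1}$. Given its points $(y_j)$, let $\bar H(N_{\lambda,\ka})$ be the conditional law of $\sum_jy_j(\tau_j-1)$, where the $\tau_j$ are independent standard exponentials. Finally, let $R=\sum_{k\ge1}\rho_1\cdots\rho_k$ be Kesten's series.

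\begin{thm}[Peterson and Samorodnitsky {\cite[Theorem 1.3]{PS}}]\label{known}
Under Assumptions \ref{a1}--\ref{a3}, $\bar\mu_{n,\w}$ converges in distribution to $\bar H(N_{\lambda,\ka})$ for some $\lambda>0$, in the space $\mathcal M_1$ of probability measures on $\R$ with the Prohorov metric $d_P$.
\end{thm}

Independent proofs were given by Dolgopyat and Goldsheid \cite{DG} and by Enriquez, Sabot, Tournier and Zindy \cite{ESTZ}. The latter authors replaced $d_P$ by the Wasserstein metric and computed $\lambda$. Their Corollary 1, combined with Goldie's formula \eqref{kesten} below, gives
\be\label{lambda}
\lambda=2^\ka\,\frac{\bigl(E[(1+R)^\ka-R^\ka]\bigr)^2}{E[\rho_0^\ka\log\rho_0]}.
\ee
None of these papers gives a speed of convergence to the limit, or describes the individual probabilities $P_\w(T_n=k)$. In the Gaussian regime $\ka>2$ both questions have been answered: see Ahn and Peterson \cite{AP} for optimal rates and Dolgopyat and Goldsheid \cite{DG2} for local limit theorems. Here we answer them for $\ka<2$.

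Let $U$ be an independent uniform variable on $[-\frac12,\frac12]$, and let $\tilde\mu_{n,\w}$ be the quenched law of $(T_n-E_\w T_n+2U)/n^{1/\ka}$. Since $T_n\in n+2\Z$, the density of $\tilde\mu_{n,\w}$ is the rescaled histogram of the numbers $P_\w(T_n=k)$. With $\|\cdot\|$ the total variation norm, define
\[
\cV_n=\inf E\bigl\|\tilde\mu_{n,\w}-\bar H(N_{\lambda,\ka})\bigr\|,\qquad
\cP_n=\inf E\,d_P\bigl(\bar\mu_{n,\w},\bar H(N_{\lambda,\ka})\bigr).
\]
The infima are over all couplings of the environment with the Poisson process. Theorem \ref{known} says exactly that $\cP_n\to0$, and clearly $\cP_n\le\cV_n+n^{-1/\ka}$. Our first result is a local limit theorem that needs no new hypothesis.

\begin{thm}\label{local}
Under Assumptions \ref{a1}--\ref{a3}, $\cV_n\to0$. These assumptions imply no rate: for every $\ka\in(0,2)$ and every positive sequence $a_n\to0$, they are satisfied by an environment for which $\limsup\cP_n/a_n=\infty$.
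\end{thm}

A rate therefore requires more information. We use a second-order form of Kesten's tail estimate.

\begin{asm}\label{a4}
The series $R$ has a density $q(t)/t$, where $q\in C^1(0,\infty)$ has bounded variation on $(0,1]$. For some $\gamma\in(0,1]$, $(t^\ka q(t))'=O(t^{-1-\gamma})$ as $t\to\infty$.
\end{asm}

Our main result is stated in terms of
\[
h_n=\begin{cases} n^{-1}\log n,& 0<\ka<1,\\ n^{-1}(\log n)^2,&\ka=1,\\ n^{1-2/\ka},&1<\ka<2.\end{cases}
\]

\begin{thm}\label{main}
Let Assumptions \ref{a1}--\ref{a4} hold.
\begin{enumerate}
\item If $\gamma<\min(\ka,2-\ka)$, then $\cV_n\le Cn^{-\gamma/\ka}$.
\item If $\ka\le1$ and $\gamma\ge\ka$, or if $\ka>1$ and $\gamma>2-\ka$, then $\cV_n\le Ch_n$.
\item In the setting of (2), suppose also that $E[\rho_0^2]<\infty$ if $\ka\ge1$. Then $\cP_n\ge ch_n$ for some $c>0$ and all large $n$. Consequently
\[
\cP_n\asymp\cV_n\asymp h_n .
\]
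\end{enumerate}
\end{thm}

\begin{rem}
Assumption \ref{a4} can be checked from the law of $\rho_0$; see Appendix \ref{appA}. It holds for some $\gamma>0$ whenever $\log\rho_0$ has a smooth density with suitable decay, so all such environments have a polynomial rate. It holds with $\gamma=1$ if $\w_0$ has a Beta$(\alpha,\beta)$ law with $\alpha-\beta=\ka$, and if $\log\rho_0$ is normal with variance at most $1$. Part (3) applies to these examples, provided $\alpha>2$ in the Beta case with $\ka\ge1$. We do not claim that the exponent in part (1) is optimal. Discrete environments are covered only by Theorem \ref{local}.
\end{rem}

\begin{rem}
Informally, the rates have two sources. For $\ka<1$, a deep trap occupies an interval of length of order $\log n$, so deep traps repel each other slightly. For $\ka\ge1$, the small points of the Poisson process carry more variance than the shallow traps they represent.
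\end{rem}

The proof uses several known ideas. Passage times of birth and death chains factor into geometric variables \cite{KM,Fill}. The polynomial behind this factorization is the partition function of a random field Ising chain, and Kesten's series was used as approximate boundary data for that chain in \cite{DH,GGG}. We also use Lindeberg's replacement scheme, smoothing in the manner of Zolotarev \cite{Zol}, an eigenvalue estimate of Minami's type \cite{Min}, and an expansion for $1$-dependent products as in \cite{Hei}. The central step is an exact formula for the second difference, in the length of an interval, of the expected number of traps in it (Lemma \ref{second}).

Section \ref{bg} describes the factorization, and Section \ref{method} sets up a method for comparing random measures. Section \ref{red} reduces the upper bounds to a coupling in a weak metric and proves that $\cV_n\to0$. Section \ref{spec} counts traps. The upper and lower bounds are completed in Sections \ref{upper} and \ref{lower}, and the slow examples are in Appendix \ref{appB}. Throughout, $n$ is large. The letters $c,C,\delta$ denote positive constants that depend only on the law of $\rho_0$ and may vary between occurrences.

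\section{Background}\label{bg}

We write
\[
b=n^{1/\ka},\qquad L=\lceil C_0\log n\rceil,\qquad \epsilon_n=Lh_n/n,
\]
where $C_0$ is a large constant. From now on $R$ and $W$ are independent copies of Kesten's series, independent of everything else. Thus $\rho_0(1+R)$ has the law of $R$. By \cite{Kes,Gol},
\be\label{kesten}
P(R>t)\sim C_Kt^{-\ka},\qquad C_K=\frac{E[(1+R)^\ka-R^\ka]}{\ka E[\rho_0^\ka\log\rho_0]}>0 .
\ee
It follows that $P(WR>t)$ and $P((1+W)R>t)$ are of order $t^{-\ka}\log t$. Put $\Lambda=C_KE[(1+R)^\ka-R^\ka]$, so that $\lambda=\ka2^\ka\Lambda$. We also need two facts about the ladder epoch $\nu=\inf\{k\ge1:\rho_1\cdots\rho_k<1\}$. It has exponential tails \cite{PZ}, and by \cite{Igl},
\be\label{iglehart}
P\Bigl(\max_{k\le\nu}\rho_1\cdots\rho_k>t\Bigr)\sim Ct^{-\ka}.
\ee

A \emph{word} is a finite sequence $\br=(r_1,\dots,r_m)$ of nonnegative \emph{letters}. An interval $I$ of positions has \emph{weight} $\Pi_I=\prod_{i\in I}r_i$. Two intervals \emph{touch} if they overlap or are adjacent. Define
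\[
D_\br(s)=\sum_{k\ge0}e_ks^k,\qquad e_k=\sum\Pi_{I_1}\cdots\Pi_{I_k},
\]
where the sum is over unordered families of $k$ pairwise non-touching intervals. This polynomial is unchanged when the word is reversed, and it factors at every zero letter. The polynomials $D_i$ of the initial segments satisfy
\be\label{rec}
D_i=(1+r_i)D_{i-1}-r_i(1-s)D_{i-2},\qquad D_0=D_{-1}=1 .
\ee

Consider the walk reflected at $0$ with $\rho_i=r_i$. Let $\phi_i(w)$ be the generating function of the number of left steps it makes in going from $i$ to $i+1$. Conditioning on the first step gives
\be\label{riccati}
1/\phi_i=1+r_i-r_iw\phi_{i-1},\qquad\phi_0=1 ,
\ee
so $\phi_i=D_{i-1}/D_i$ at $s=1-w$. The number $K_\br$ of left steps made before reaching $m+1$ therefore has generating function $1/D_\br(1-w)$.

\begin{lem}\label{words}
We have $D_\br(s)=\prod_j(1+sx_j)$ with $x_1\ge x_2\ge\dots\ge0$. Call $(x_j)$ the \emph{spectrum} of $\br$, and let $N(t)=N(t;\br)=\#\{j:x_j>t\}$.
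\begin{enumerate}
\item $x_1\ge\max_I\Pi_I$. Adding a letter at either end increases $N(t)$ by $0$ or $1$.
\item Replacing a letter by $0$ changes $N(t)$ by at most $1$. It does not increase $\sum_j\varphi(x_j)$ if $\varphi$ is convex and nondecreasing with $\varphi(0)=0$.
\item If all letters are positive and $0<y<t$, then
\[
N(t;y,r_1,r_2,\dots)=N\Bigl(t;\frac{1+y}{1-y/t}\,r_1,r_2,\dots\Bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the antisymmetric matrix indexed by $0,\dots,m$ with $B_{kl}=(r_{k+1}\cdots r_l)^{1/2}$ for $k<l$. Take a principal submatrix whose two smallest indices are $k<l$. Subtract $B_{kl}$ times row and column $l$ from row and column $k$. This shows that its determinant is $B_{kl}^2$ times the determinant with $k$ and $l$ removed. Summing over principal minors gives $\det(1+zB)=D_\br(z^2)$. Hence the nonzero eigenvalues of the Hermitian matrix $iB$ are $\pm\sqrt{x_j}$. Part (1) follows from $\sqrt{x_1}\ge|B_{kl}|$ and Cauchy's interlacing theorem.

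Replacing a letter by $0$ erases an off-diagonal block of rank one and its transpose. So $iB$ changes by a matrix with at most one eigenvalue of each sign. Moreover, the new matrix is $\frac12(B+JBJ)$, where $J$ is diagonal with entries $\pm1$, and $B\mapsto\operatorname{tr}\varphi((iB)^2)$ is convex. This proves (2).

By (1) and \eqref{rec}, $N(t)$ is the number of sign changes, zeros omitted, in the Sturm sequence $D_0,\dots,D_m$ at $s=-1/t$. According to whether the position of $r_1$ is covered or not,
\[
D_{(y,r_1,\dots,r_i)}(s)=(1+sy)\,D_{(r_1(1+y)/(1+sy),\,r_2,\dots,r_i)}(s).
\]
Since $1-y/t>0$, part (3) follows.
\end{proof}

Thus $K_\br$ is a sum of independent geometric variables $G_{x_j}$ on $\{0,1,\dots\}$ with means $x_j$. Put $S=\sum x_j$, $v=\sum x_j^2$ and $v_3=\sum x_j^3$. Newton's identities give
\be\label{newton}
S=\sum_I\Pi_I,\qquad v=\sum_{I,I'\text{ touching}}\Pi_I\Pi_{I'},\qquad v_3=\sum_{I,I',I''}c_{I,I',I''}\Pi_I\Pi_{I'}\Pi_{I''},
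\ee
where the tuples are ordered. The coefficient $c_{I,I',I''}$ is $1$ if all three pairs touch, $\frac12$ if exactly two do, and $0$ otherwise.

An \emph{i.i.d.\ word} consists of independent copies of $\rho_0$. A random word is \emph{admissible} if it has at most $3n$ letters, the letters are independent, and each is $0$ or a copy of $\rho_0$, except that the first and last may be copies of $R$. Let $W_i$ be the total weight of the intervals ending at $i$. Since $W_i=r_i(1+W_{i-1})$, it is stochastically at most $R$, except possibly at the last position. In particular, for an i.i.d.\ word of length $m$,
\be\label{Sbound}
E\min(1,S/t)\le mE\min(1,R/t).
\ee

\begin{lem}\label{tails}
For suitable constants $C_0$ and $C_1$ the following hold.
\begin{enumerate}
\item In an admissible word, let $S'$ be the total weight of the intervals with more than $L/10$ letters. Then $S'(1+S)^2\le n^{-10}$ with probability at least $1-Cn^{-10}$.
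\item Let $p(t)=\min\{1,C_1(L+\log_+t)t^{-\ka}\}$. For an admissible word with at most $10L$ letters,
\[
E\min(1,v/t^2)\le p(t),\qquad P(N(t)\ge k)\le p(t)^k .
\]
\item For an i.i.d.\ word with at least $n/20$ letters, $P(x_1<1)\le Ce^{-cn}$ and $E[b/\max(x_1,1)]\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a=E[\rho_0^{\ka/2}]<1$, so that $E[\Pi_I^{\ka/2}]\le Ca^{|I|}$. Then $E[S^{\ka/2}]\le Cn$ and $E[(S')^{\ka/2}]\le Cna^{L/10}$. Markov's inequality gives (1).

Grouping the pairs in \eqref{newton} by their right endpoints gives
\[
v=\sum_iW_i^2+2\sum_{k<i}W_k(1+W_k)\Pi_{[k+1,i]} .
\]
By \eqref{kesten}, $E\min(1,y(1+R)^2/t^2)\le Cy^{\ka/2}t^{-\ka}$ for all $y>0$. Also $W_k$ is independent of $\Pi_{[k+1,i]}$. Hence each $i$ contributes at most $Ct^{-\ka}$ to $E\min(1,v/t^2)$. The one exception is the term $W_i^2$ at the last position, which contributes at most $C(1+\log_+t)t^{-\ka}$. This proves the first bound in (2), and hence the second for $k=1$.

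Now let $\sigma$ be the first position at which the initial segment has $N(t)\ge1$. Replace the letter at $\sigma$ by $0$. By Lemma \ref{words}(2), if the whole word has $N(t)\ge k+1$, then the part after $\sigma$ has $N(t)\ge k$. Given $\sigma$, that part is again admissible, so (2) follows by induction.

The word in (3) contains at least $cn$ complete ladder blocks, outside an event of probability $Ce^{-cn}$. By \eqref{iglehart} and Lemma \ref{words}(1), $P(x_1\le t)\le C\exp(-cnt^{-\ka})$ for $t\ge1$. This gives (3).
\end{proof}

\section{A Method for Comparing Random Measures}\label{method}

A \emph{configuration} is a nonincreasing, square-summable sequence $\xi=(x_j)$ of nonnegative numbers. Let $\mu_\xi$ be the law of $\sum_jx_j(\tau_j-1)$. When $\xi$ is the spectrum of $\br$ we also write $\mu_\br$. Write $\xi\succeq\xi'$ if $\sum\varphi(x_j)\ge\sum\varphi(x_j')$ for all $\varphi$ as in Lemma \ref{words}(2). Let $\cG_y$ be the centered normal law with variance $y$. On $\mathcal M_1$ we use the metric
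\[
d(\mu,\mu')=\sup\Bigl\{\Bigl|\int\varphi\,d(\mu-\mu')\Bigr|:\ \varphi\in C^3,\ \|\varphi^{(k)}\|_\infty\le b^{-k}\text{ for }0\le k\le3\Bigr\}.
\]
It induces the weak topology, is bounded by $\|\mu-\mu'\|$, and does not increase under convolution.

The density of $z\tau_1$ has total variation $2/z$. So if $\pi$ has three shifted exponential convolution factors, with scales $z_1,z_2,z_3$, then
\be\label{smooth}
\|\pi*\mu-\pi*\mu'\|\le d(\mu,\mu')\prod_{j=1}^3(1+2b/z_j).
\ee

\begin{lem}\label{convex}
Let $\xi\succeq\xi'$, and let $\Delta v$ and $\Delta v_3$ be the differences between their values of $v$ and $v_3$. Then
\[
d(\mu_\xi,\mu_{\xi'})\le\Delta v/b^2,\qquad d(\mu_\xi,\mu_{\xi'}*\cG_{\Delta v})\le\Delta v_3/b^3 .
\]
\end{lem}

\begin{proof}
The law $\mu_\xi$ is infinitely divisible. Its generator sends $\varphi$ to $y\mapsto\sum_jF_y(x_j)$, where
\[
F_y(x)=\int_0^\infty\bigl(\varphi(y+z)-\varphi(y)-z\varphi'(y)\bigr)e^{-z/x}\,\frac{dz}z .
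\]
Convolution semigroups commute. Hence the integrals of $\varphi$ against two infinitely divisible laws differ by at most the supremum distance between the two generators applied to $\varphi$.

We have $F_y(0)=F_y'(0)=0$ and $F_y''(x)=E[\tau_1\varphi''(y+x\tau_1)]$. Thus $|F_y''|\le b^{-2}$ and $|F_y''(x)-\varphi''(y)|\le2x/b^3$. Consequently the functions
\[
x^2/b^2\pm F_y(x),\qquad x^3/b^3\pm\bigl(F_y(x)-\tfrac12x^2\varphi''(y)\bigr)
\]
are convex and nondecreasing in $x$. Apply the definition of $\succeq$ to each of them.
\end{proof}

We next define a class $\cF$ of test functionals on $\mathcal M_1$. For $\ka\le1$ it consists of all $\Phi$ that are $1$-Lipschitz for $d$. For $\ka>1$ we require in addition that
\[
\dot\Phi(\mu)=\frac{d}{dy}\Phi(\mu*\cG_y)\Big|_{y=0+}
\]
exist and be $(C_2/n)$-Lipschitz in $\mu$. Here $C_2=\|k'\|_1$, for a fixed smooth probability density $k$ supported in $[1,2]$. Since $d(\mu*\cG_y,\mu)\le y/b^2$, we have $|\dot\Phi|\le b^{-2}$. The class $\cF$ is stable under $\Phi\mapsto\Phi(\cdot*\pi)$.

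\begin{lem}\label{tests}
Every $1$-Lipschitz functional is uniformly within $Ch_n$ of a member of $\cF$. For $\Phi\in\cF$, put $f(x)=\Phi(\mu_{(x)})-\Phi(\delta_0)$. Then
\be\label{fprime}
|f(x)|\le C\min(1,x^2/b^2),\qquad |f'(x)|\le C\min(x/b^2,1/x)\quad\text{a.e.}
\ee
If $\ka>1$ and $\xi\succeq\xi'$, then also
\begin{align}
\bigl|\Phi(\mu_\xi)-\Phi(\mu_{\xi'})-\dot\Phi(\mu_{\xi'})\Delta v\bigr|&\le C\Bigl(\frac{\Delta v_3}{b^3}+\frac{(\Delta v)^2}{nb^2}\Bigr),\label{taylor}\\
\bigl|f'(x)-2x\dot\Phi(\delta_0)\bigr|&\le Cb^{-2}x\min(1,x/\sqrt n)\quad\text{a.e.}\label{fquad}
\end{align}
\end{lem}

\begin{proof}
For $\ka>1$, replace a Lipschitz functional $\Phi$ by $\mu\mapsto\int\Phi(\mu*\cG_{ny})k(y)\,dy$. This changes it by at most $2n/b^2=2h_n$. Moving the derivative onto $k$ shows that the new functional belongs to $\cF$.

The bounds \eqref{fprime} follow from Lemma \ref{convex} and from $\|\mu_{(x')}-\mu_{(x)}\|\le C(x'-x)/x$ for $x'>x$. For \eqref{taylor}, use the second bound of Lemma \ref{convex} and expand $y\mapsto\Phi(\mu_{\xi'}*\cG_y)$ to first order. Applied to one-point configurations, \eqref{taylor} gives $f'(x)=2x\dot\Phi(\mu_{(x)})+O(x^2/b^3)$. Since $|\dot\Phi(\mu_{(x)})-\dot\Phi(\delta_0)|\le Cx^2/(nb^2)$ and $b\ge\sqrt n$, this and \eqref{fprime} imply \eqref{fquad}.
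\end{proof}

\section{Reduction to a Coupling in the Weak Metric}\label{red}

Let $\xi_t$ be a Poisson configuration whose expected number of points above $x$ is $t\Lambda x^{-\ka}$, and let $\pi_t=\mu_{\xi_t}$. The image of $\pi_n$ under $x\mapsto2x/b$ is distributed as $\bar H(N_{\lambda,\ka})$. Put $h_n^*=n^{-\gamma/\ka}$ in case (1) of Theorem \ref{main}, and $h_n^*=h_n$ in case (2). In both cases $h_n\le Ch_n^*$. The upper bounds rest on the following proposition, which is proved in Section \ref{upper}.

\begin{prop}\label{coupling}
Assume the hypotheses of part (1) or (2) of Theorem \ref{main}. If $m\le n$ and $|m-t|\le2L$, then an i.i.d.\ word $\br$ of length $m$ can be coupled with $\xi_t$ so that $E\,d(\mu_\br,\pi_t)\le Ch_n^*$.
\end{prop}

For an integer-valued variable $X$, let $\langle X\rangle$ be the law of $X-EX+U$. When the environment is involved, this law and this mean are quenched. Write $T_n=n+2K$, where $K$ counts left steps. Then $\tilde\mu_{n,\w}$ is the image of $\langle K\rangle$ under $x\mapsto2x/b$.

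Split $\br=(\rho_{-L},\dots,\rho_{n-1})$ into four words $\ba_1,\dots,\ba_4$ by removing the letters at $\lfloor kn/4\rfloor$, $k=1,2,3$. Let $\nu_i$ be the centered law of $x_1\tau_1+\sum_{j\ge2}G_{x_j}$, where $(x_j)$ is the spectrum of $\ba_i$.

\begin{lem}\label{four}
Under Assumptions \ref{a1}--\ref{a3}, $E\|\langle K\rangle-\nu_1*\nu_2*\nu_3*\nu_4\|\le Ch_n$.
\end{lem}

\begin{proof}
The density of $G_x+U$ has total variation $2/(1+x)$. So if $G_x$ is independent of $(X,Z)$, with $x=0$ allowed, then
\be\label{shift}
\|\langle G_x+X+Z\rangle-\langle G_x+X\rangle\|\le4E|Z|/(1+x).
\ee
Recall that deleting the excursions to the left of a site produces the walk reflected at that site.

First reflect at $-L-1$, and let $K'$ be the new number of left steps. Then $K=K'+Z$ with $Z\ge0$, and
\[
E_\w Z=\sum_{i=0}^{n-1}\ \sum_{k<-L}\rho_k\cdots\rho_i .
\]
The $\ka/2$-th moment of this quantity is at most $n^{-10}$ if $C_0$ is large. Hence $E\|\langle K\rangle-\langle K'\rangle\|\le Cn^{-10}$.

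Next let $\mathbf y=(\rho_{-L},\dots,\rho_{-1})$ have spectrum $(y_j)$, and let $\br$ have spectrum $(x_j)$. By interlacing, $y_j\le x_j$. The generating function of $K'$ is $\prod_j(1+sy_j)/(1+sx_j)$ at $s=1-w$. The $j$-th factor is the generating function of a variable that equals $0$ with probability $y_j/x_j$ and $G_{x_j}$ otherwise. Also, $K_\br$ is the sum of $K'$ and an independent copy of $K_{\mathbf y}$. Conditioning on the choice made in the first factor and using \eqref{shift}, we get
\[
\|\langle K'\rangle-\langle K_\br\rangle\|\le6S(\mathbf y)/x_1(\br).
\]

Now reflect at the three removed positions. This gives $K_\br=\sum_iK_{\ba_i}+Z$, where $Z\ge0$ and $K_{\ba_1}$ is independent of the other terms. The mean of $Z$ is the total weight of the intervals that contain a removed position. By \eqref{shift}, dropping $Z$ costs at most $4E_\w Z/x_1(\ba_1)$.

Let $\Sigma$ be the sum of $S(\mathbf y)$ and the values of $S$ on the windows of radius $L$ around the three removed positions. Let $\ba_0=(\rho_i)_{n/16\le i\le n/8}$, which is independent of $\Sigma$. On the event of Lemma \ref{tails}(1), the last two errors are at most $C\min\{1,(1+\Sigma)/x_1(\ba_0)\}$. By Lemma \ref{tails}(3) and \eqref{Sbound}, their expectation is at most
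\[
C/b+CL\,E\min(1,R/b)+Cn^{-10}\le Ch_n .
\]

Finally, comparing densities shows that the laws of $G_x+U$, $x\tau_1+U$ and $x\tau_1$ are within $C/x$ of each other. Replace the largest geometric variable of each $\ba_i$ by an exponential one, and then drop $U$. By Lemma \ref{tails}(3), the expected cost is at most $C/b\le Ch_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
A geometric variable $G_x$ is a Poisson variable with random mean $x\tau_1$. So Taylor's formula gives $d(\nu_i,\mu_{\ba_i})\le\min(2,S(\ba_i)/b^2)$. By \eqref{Sbound}, the expectation of this bound is at most $Ch_n$. Using Proposition \ref{coupling}, we may couple each $\ba_i$ with a copy $\pi^{(i)}$ of $\pi_{n/4}$, independently for $i=1,\dots,4$, so that $E\,d(\nu_i,\pi^{(i)})\le Ch_n^*$.

Replace $\nu_i$ by $\pi^{(i)}$ in the convolution, one factor at a time. At each step, each of the other three factors contains an exponential whose scale is its largest point. These points are independent of each other and of $(\nu_i,\pi^{(i)})$. They satisfy the bounds of Lemma \ref{tails}(3), which are immediate in the Poisson case. By \eqref{smooth}, each replacement has expected cost at most $Ch_n^*$. The convolution of the four $\pi^{(i)}$ is distributed as $\pi_n$, so Lemma \ref{four} completes the proof.
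\end{proof}

\begin{proof}[Proof that $\cV_n\to0$ in Theorem \ref{local}]
By Theorem \ref{known}, there are couplings under which $d_P(\tilde\mu_{n,\w},\pi)\to0$ in probability, where $\pi=\bar H(N_{\lambda,\ka})$. Hence $E\|(\tilde\mu_{n,\w}-\pi)*\cG_y\|\to0$ for each $y>0$. By Lemmas \ref{four} and \ref{tails}(3), $\tilde\mu_{n,\w}$ is asymptotically close in total variation to a law with an exponential factor whose inverse scale is tight. Therefore
\[
\lim_{y\to0}\limsup_{n\to\infty}E\|\tilde\mu_{n,\w}-\tilde\mu_{n,\w}*\cG_y\|=0 .
\]
The same holds for $\pi$, and the triangle inequality finishes the proof.
\end{proof}

\section{Analysis of the Spectrum}\label{spec}

Assumption \ref{a4} is in force in Sections \ref{spec}--\ref{lower}. It implies that $\rho_0>0$, that $q$ is bounded, and that $q(t)=\ka C_Kt^{-\ka}+O(t^{-\ka-\gamma})$ for $t\ge1$. Decreasing $\gamma$ if necessary, we assume that $\gamma<1$ unless $\ka=1$. Define the words
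\[
\bw_m=(W,\rho_1,\dots,\rho_m,R)\quad(m\ge0),\qquad\bw_{-1}=(W(1+R)).
\]
Put $a_m(x)=EN(x;\bw_m)$, $\fn=a_0-a_{-1}$ and $\delta_m=a_m-2a_{m-1}+a_{m-2}$. Then for every integer $k\ge1$,
\be\label{increment}
a_{(k+1)L}-a_{kL}=L\,\fn+\sum_{m=1}^{(k+1)L}c_m\delta_m,\qquad\text{with }0\le c_m\le L .
\ee

\begin{lem}\label{first}
We have $0\le\fn\le1$. For $x\ge4$, $|\fn(x)-\Lambda x^{-\ka}|\le Cx^{-\ka-\gamma}$, with an additional factor $\log x$ if $\gamma=1$.
\end{lem}

\begin{proof}
The only nonzero point in the spectrum of $\bw_0$ is $W+R+WR$. Hence, with $q=0$ on $(-\infty,0]$,
\[
\fn(x)=P\bigl(W+(W+1)R>x\bigr)-P(W+WR>x)=E\int_W^{W+1}q\Bigl(\frac{x-W}z\Bigr)\frac{dz}z .
\]
Also $\Lambda=E\int_W^{W+1}\ka C_Kz^{\ka-1}\,dz$. If $W\le x/4$, the integrand for $\fn(x)$ equals
\[
\ka C_Kz^{\ka-1}x^{-\ka}+O(z^{\ka+\gamma-1}x^{-\ka-\gamma}).
\]
The event $W>x/4$ contributes $O(x^{-\ka-1})$ to both $\fn(x)$ and $\Lambda x^{-\ka}$. Finally, $E[(1+W)^{\ka+\gamma-1};W\le x]$ is bounded if $\gamma<1$ and is $O(\log x)$ if $\gamma=1$.
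\end{proof}

To study $\delta_m$ for $m\ge1$, we equip each end of $(\rho_1,\dots,\rho_m)$ with a \emph{state}. The state $(\mathrm{on},y)$ attaches a new letter $y$ at that end. The state $(\mathrm{off},y)$ multiplies the end letter by $1+y$. Give the left end the label $W$ and the right end the label $R$. Since $\rho_1(1+W)$ has the law of $W$, we obtain a word distributed as $\bw_m$, $\bw_{m-1}$ or $\bw_{m-2}$, according to whether no end, one end or both ends are off. Thus \emph{a second difference in $m$ is the expectation of a mixed difference in the two ends.}

There is a useful interpolation between these four words. In $D_{\bw_m}$, multiply the weights of the one-letter intervals formed by $W$ and by $R$ by $\alpha\in[0,1]$ and $\alpha'\in[0,1]$, respectively. The result $D=D^{\alpha\alpha'}$ is the polynomial of the word with end letters $\alpha W$ and $\alpha'R$, in which $\rho_1$ is multiplied by $(1+W)/(1+\alpha W)$ and $\rho_m$ by $(1+R)/(1+\alpha'R)$. The value $0$ corresponds to off and the value $1$ to on. We have
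\be\label{deriv}
\partial_\alpha D=sWD',\qquad\partial_{\alpha'}D=sRD'',\qquad\partial_\alpha\partial_{\alpha'}D=s^2WR\,D''',
\ee
where $D',D'',D'''$ are the polynomials of subwords. If $\operatorname{Re}s\ge0$, then $|1+sx|$ increases with $x$. So by interlacing, $D',D'',D'''$ and $1$ all have modulus at most $|D|$.

\begin{lem}\label{second}
For $m\ge1$ and $x>0$,
\be\label{delta1}
|\delta_m(x)|\le C(1+x)^{-2\min(\ka,1)} .
\ee
If $\ka>1$, then for some $\delta\in(0,1)$,
\be\label{delta2}
|\delta_m(x)|\le Cm(1+x)^{-2-\delta},\qquad\int_0^\infty\delta_m(x)\,dx=\int_0^\infty x\,\delta_m(x)\,dx=0 .
\ee
If $\ka=\gamma=1$, we have the one-sided bound $\delta_m(x)\le Cm(1+x)^{-2-1/8}$.
\end{lem}

\begin{proof}
Let $F(\varsigma,\varsigma')$ be the value of $N(x)$ for the word with states $\varsigma$ and $\varsigma'$, and let $N_0=N(x;\rho_2,\dots,\rho_{m-1})$. By interlacing, $0\le F-N_0\le4$. So $\delta_m$ is bounded, and we may assume that $x$ is large.

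By Lemma \ref{words}(3), a state $(\mathrm{on},y)$ with $y<x$ gives the same value of $F$ as the state $(\mathrm{off},y(x+1)/(x-y))$. Make this identification. Let $\sigma_x$ be the law of $(\mathrm{on},W)$ minus the law of $(\mathrm{off},W)$. It has total mass zero, and therefore
\be\label{key}
\delta_m(x)=E\iint\bigl(F(\varsigma,\varsigma')-N_0\bigr)\,\sigma_x(d\varsigma)\,\sigma_x(d\varsigma').
\ee

We now estimate $\sigma_x$. Its on-part is positive, is carried by labels $y\ge x$, and has mass $\eta=P(W\ge x)\le Cx^{-\ka}$. Put $\ell(z)=z^\ka q(z)$ and $\theta=1+(1+z)/x$. A change of variables shows that the off-part has the following density with respect to $dz/z$:
\be\label{density}
\frac{1+1/x}{\theta}\,q(z/\theta)-q(z)=z^{-\ka}\bigl\{(1+1/x)\,\theta^{\ka-1}\ell(z/\theta)-\ell(z)\bigr\}.
\ee
The labels $z\le1$ carry variation $O(1/x)$, because $q$ has bounded variation there. For $1\le z\le x$, Assumption \ref{a4} bounds \eqref{density} in modulus by
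\[
Cx^{-1}z^{-\ka}\bigl(z^{1-\gamma}+|\ka-1|z\bigr).
\]
The labels $z>x$ carry variation $O(x^{-\ka})$, because there $z/\theta\ge x/3$. Hence $\|\sigma_x\|\le Cx^{-\min(\ka,1)}$, and \eqref{key} gives \eqref{delta1}.

Let $S_0=S(\rho_1,\dots,\rho_m)$. A word with labels $y$ and $y'$ has $S\le(1+y)(1+y')(1+S_0)$. So $F=N_0=0$ unless one of these three factors exceeds $x^{1/3}$. Suppose that $\ka>1$. Then $ES_0\le Cm$. By the estimates above, the labels exceeding $z\in[1,x]$ carry variation at most $Cx^{-1}z^{1-\ka}$. This gives the first claim in \eqref{delta2}, with $\delta=(\ka-1)/3$.

For the second claim, take $s>0$. By \eqref{deriv},
\[
\int_0^\infty\frac{s\,\delta_m(x)}{1+sx}\,dx=E\int_0^1\!\!\int_0^1\partial_\alpha\partial_{\alpha'}\log D\,d\alpha\,d\alpha'
=s^2E\Bigl[WR\int_0^1\!\!\int_0^1\Bigl(\frac{D'''}D-\frac{D'D''}{D^2}\Bigr)d\alpha\,d\alpha'\Bigr].
\]
The last integrand is bounded and tends to $0$ as $s\to0$, and $E[WR]<\infty$. So the right side is $o(s^2)$. The left side is $s\int\delta_m-s^2\int x\delta_m+o(s^2)$, and the claim follows.

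Finally let $\ka=\gamma=1$. Now \eqref{density} is $O(1/(xz))$ for all $z\ge1$. Thus the off-labels exceeding $x^{1/4}$ carry variation $O(x^{-5/4})$. Also $P(S_0>x^{1/4})\le Cmx^{-1/8}$. Discarding these cases changes \eqref{key} by $O(mx^{-2-1/8})$.

In the remaining cases $N_0=0$. By Lemma \ref{words}(1), $F=0$ if both ends are off, $F=1$ if exactly one is on, and $F\le2$ if both are on. The remaining off-labels have signed mass $-\eta+O(x^{-5/4})$. So the remaining part of the double integral is at most
\[
2\eta^2+2\eta\bigl(-\eta+O(x^{-5/4})\bigr)=O(x^{-9/4}).\qedhere
\]
\end{proof}

The last lemma of this section is needed only for the lower bound.

\begin{lem}\label{deficit}
Assume the hypotheses of Theorem \ref{main}(3) with $\ka\ge1$, and put
\[
I(y)=\int_0^y2x\bigl(\fn(x)-\Lambda x^{-\ka}\bigr)\,dx .
\]
If $\ka>1$, then $I(\infty)+ER<0$. If $\ka=1$, then $I(y)\sim-c(\log y)^2$ for some $c>0$.
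\end{lem}

\begin{proof}
Put $c_*=\ka C_K/(2-\ka)$ and
\[
m_1(t)=E[R;R<t],\qquad m_2(t)=E[R^2;R<t]-c_*t^{2-\ka}.
\]
By the first formula for $\fn$ in the proof of Lemma \ref{first},
\[
\int_0^y2x\,\fn(x)\,dx=2E\int_W^{W+1}R(W+zR)\mathbf 1_{\{W+zR<y\}}\,dz .
\]
Integrate over $R$, and set $t=(y-W)_+/z$. We have $0\le y^{2-\ka}-(y-W)_+^{2-\ka}\le y^{1-\ka}\min(W,y)$, and $E[(1+W)^{\ka-1}\min(W,y)]=O(\log y)$. Therefore
\be\label{Iy}
I(y)=2E\int_W^{W+1}\bigl(Wm_1(t)+zm_2(t)\bigr)\,dz+O(y^{1-\ka}\log y).
\ee

Define $\tilde m_2$ like $m_2$, with $1+R$ in place of $R$. Then $\tilde m_2(t)=m_2(t)+2m_1(t)+1+O(t^{1-\ka})$ as $t\to\infty$. The fixed point equation for $R$, together with $E[\rho_0^\ka]=1$, gives
\be\label{m2}
m_2(t)=E\bigl[\rho_0^2\,\tilde m_2(t/\rho_0)\bigr].
\ee
Let $\varrho=E[\rho_0^2]$. It is finite by assumption and exceeds $1$ because $\ka<2$.

If $\ka>1$, then $m_1(t)$ and $m_2(t)$ have finite limits $m_1=ER$ and $m_2$, since $\ka+\gamma>2$. By dominated convergence in \eqref{m2}, $m_2=\varrho(m_2+2m_1+1)$. Hence
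\[
m_2=-\frac{\varrho}{\varrho-1}(1+2m_1)<-m_1 .
\]
By \eqref{Iy}, $I(\infty)=2m_1^2+(1+2m_1)m_2$. Thus $I(\infty)+m_1=(1+2m_1)(m_1+m_2)<0$.

If $\ka=1$, then $m_1(t)=C_K\log_+t+O(1)$ and $m_2'(t)=O(1/t)$. Hence $\tilde m_2(t)=O(1+\log_+t)$ and $\tilde m_2(t/\rho_0)-\tilde m_2(t)=O(1+|\log\rho_0|)$. Dividing \eqref{m2} by $\log t$ and using dominated convergence, we obtain
\[
m_2(t)=\varrho\bigl(m_2(t)+2C_K\log t\bigr)+o(\log t).
\]
So $m_2(t)\sim2C_K\varrho(1-\varrho)^{-1}\log t$. Since $E[W\log_+(y/W)]\sim\frac12C_K(\log y)^2$, formula \eqref{Iy} gives
\[
I(y)\sim C_K^2\,\frac{1+\varrho}{1-\varrho}\,(\log y)^2 .\qedhere
\]
\end{proof}

\section{Rates of Convergence: the Upper Bound}\label{upper}

We prove Proposition \ref{coupling} by replacing blocks of $L$ letters with Poisson configurations. The first two lemmas show that separate traps hardly interact. In both, $\Phi\in\cF$ and $f$ is as in Lemma \ref{tests}. Note that
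\be\label{pair}
b^{-2}\int_0^bp(t)^2\,t\,dt\le C\epsilon_n\qquad\text{if }\ka\le1,
\ee
and that $\epsilon_n\ge L/b^2$ for every $\ka$.

\begin{lem}\label{rect}
Let $\bw$ be admissible. Let $J$ and $J'$ be intervals of at most $L+1$ positions, with at least $L$ positions between them. Write $\Phi^J$ for $\Phi(\mu_\bw)$ evaluated after the letters in $J$ are replaced by $0$. Then
\[
E\bigl|\Phi^\emptyset-\Phi^J-\Phi^{J'}+\Phi^{J\cup J'}\bigr|\le C\epsilon_n .
\]
\end{lem}

\begin{proof}
Let $X$ and $X'$ be the values of $v$ on the windows of positions within distance $L/3$ of $J$ and of $J'$. They are independent. We may work on the event of Lemma \ref{tails}(1). There, the terms of $v$ and $v_3$ in \eqref{newton} that involve an interval of more than $L/10$ letters total at most $1$. Any other term that involves a letter of $J$ lies in the window around $J$.

So erasing $J$ lowers $v$ by at most $X+1$ and $v_3$ by at most $X^{3/2}+1$, whether or not $J'$ has been erased. The same holds for $J'$ with $X'$. Moreover, the mixed difference of $v$ is at most $1$. By Lemmas \ref{words}(2) and \ref{convex}, the mixed difference of $\Phi$ is at most
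\[
C\min\{1,(1+Q)/b^2\},\qquad Q=\min(X,X').
\]
We have $P(Q>t^2)\le p(t)^2$. For $\ka\le1$, the lemma now follows from \eqref{pair}.

Let $\ka>1$, and fix $r\in(1,\ka)$. Then $\|Q\|_r\le L^C$. Let $u$ be a sufficiently large power of $L$. By H\"older's inequality, $E[Q;\max(X,X')>u^2]\le1$. On the event $\max(X,X')\le u^2$, apply \eqref{taylor} to each of the four words, with $\xi'$ the spectrum of the word in which both $J$ and $J'$ are erased. The linear terms combine to $\dot\Phi(\mu_{\xi'})$ times the mixed difference of $v$. So the mixed difference of $\Phi$ is at most
\[
C\Bigl(\frac1{b^2}+\frac{u^3}{b^3}+\frac{u^4}{nb^2}\Bigr)\le\frac C{b^2}.\qedhere
\]
\end{proof}

\begin{lem}\label{linear}
Let $\xi$ be either $\xi_L$ or the spectrum of an admissible word with at most $10L$ letters. Then
\[
E\Bigl|\Phi(\mu_\xi)-\Phi(\delta_0)-\sum_jf(x_j)\Bigr|\le C\epsilon_n .
\]
\end{lem}

\begin{proof}
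Compare $\xi$ with the one-point configuration $(x_1)$. By Lemma \ref{convex} and \eqref{fprime}, the quantity inside the expectation is at most
\[
C\sum_{j\ge2}\min(1,x_j^2/b^2)=2Cb^{-2}\int_0^b(N(t)-1)_+\,t\,dt .
\]
For $t\ge CL^{1/\ka}$ we have $E(N(t)-1)_+\le Cp(t)^2$. This follows from Lemma \ref{tails}(2) for words, and directly for $\xi_L$. For smaller $t$ we use $EN(t)\le CL(1+t^{-\ka})$, which contributes $CL^{1+2/\ka}/b^2$. Together with \eqref{pair}, this proves the lemma for $\ka\le1$.

For $\ka>1$, put $Q=\sum_{j\ge2}x_j^2$ and fix $r\in(1,\ka)$. Again $\|Q\|_r\le L^C$. For words this follows from $Q\le10Lx_2^2$ and $P(x_2>t)\le p(t)^2$. For $\xi_L$ it follows from Minkowski's inequality, since $x_j=(L\Lambda/\Gamma_j)^{1/\ka}$ with $\Gamma_j$ the points of a standard Poisson process. In both cases $P(v>u^2)\le Cp(u)$. So if $u$ is a sufficiently large power of $L$, the event $v>u^2$ contributes at most $C/b^2$. On the event $v\le u^2$, \eqref{taylor} shows that $\Phi(\mu_\xi)-\Phi(\delta_0)$ and $\sum_jf(x_j)$ both equal $\dot\Phi(\delta_0)v+O(b^{-2})$.
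\end{proof}

\begin{proof}[Proof of Proposition \ref{coupling}]
Let $M_m$, $M_m'$ and $M_m''$ be the laws of $\mu_\br$ for the words $(\rho_1,\dots,\rho_m)$, $(W,\rho_1,\dots,\rho_m)$ and $\bw_m$. Let $\sP_t$ be the law of $\pi_t$. A product of such laws means the law of the convolution of independent samples. Thus $M_0$ is the identity and $\sP_s\sP_t=\sP_{s+t}$.

For a signed measure $\Gamma$ on $\mathcal M_1$ of total mass zero, put $[\Gamma]=\sup_{\Phi\in\cF}|\int\Phi\,d\Gamma|$. Multiplication by a probability law does not increase $[\Gamma]$. Write $\Gamma\approx\Gamma'$ if $[\Gamma-\Gamma']\le CLh_n^*/n$.

We first claim that
\be\label{block}
M_{2L}-M_L\approx\sP_L-M_0 .
\ee
Apply Lemma \ref{rect} to the three words $(W,\rho_1,\dots,\rho_{2L})$, $\bw_{2L}$ and $\bw_L$. In each, $J$ and $J'$ are the two ends that remain after leaving out $L$ consecutive letters $\rho_i$. Using reversal symmetry, we obtain
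\[
M'_{2L}-M'_L\approx M_{2L}-M_L,\qquad M''_{2L}-M'_{2L}\approx M'_L-M_L\approx M''_L-M'_L .
\]
Hence $M_{2L}-M_L\approx M''_{2L}-M''_L$. By Lemma \ref{linear}, to prove \eqref{block} it remains to bound
\[
\int_0^\infty f'(x)\bigl(a_{2L}(x)-a_L(x)-L\Lambda x^{-\ka}\bigr)\,dx ,
\]
for which we use \eqref{increment}.

By \eqref{fprime} and Lemma \ref{first}, $\int|f'(x)|\,|\fn(x)-\Lambda x^{-\ka}|\,dx$ is at most $Cb^{-\ka-\gamma}$ in case (1) of Theorem \ref{main}. In case (2) it is at most $Cb^{-2\ka}$, $CL^2b^{-2}$ or $Cb^{-2}$, according as $\ka<1$, $\ka=1$ or $\ka>1$. In every case it is at most $Ch_n^*/n$.

For $\ka\le1$, \eqref{delta1} gives $L^2\int|f'\delta_m|\le C\epsilon_n$. For $\ka>1$, the vanishing moment in \eqref{delta2} allows us to subtract $2x\dot\Phi(\delta_0)$ from $f'$. Then \eqref{fquad} and \eqref{delta2} give $|\int f'\delta_m|\le CLb^{-2}n^{-\delta/2}$ for $m\le2L$. This proves \eqref{block}.

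Now let $2L<m\le n$. Apply Lemma \ref{rect} to an i.i.d.\ word of length $m+L$, with $J=\{m-L\}$ and $J'$ the last $L$ positions. This gives
\[
M_{m+L}-M_m\approx M_{m-L-1}(M_{2L}-M_L).
\]
Next apply it to two i.i.d.\ words, of lengths $m$ and $2L$, joined by a zero letter. Let $J$ be the last $L+1$ positions of the first word and $J'$ the last $L$ positions of the second. This gives
\[
(M_m-M_{m-L-1})(M_{2L}-M_L)\approx0 .
\]
Combining these two relations with \eqref{block}, we obtain $M_{m+L}\approx M_m\sP_L$.

Iterate this relation at most $n/L$ times. For $k,s\le5L$, Lemma \ref{convex} and Lemma \ref{tails}(2) give $[M_k-M_0]+[\sP_s-M_0]\le CL/n$. Therefore $[M_m-\sP_t]\le Ch_n^*$. By Lemma \ref{tests}, the same bound holds for all $1$-Lipschitz functionals. The Kantorovich--Rubinstein theorem \cite[Theorem 11.8.2]{Dud} identifies the supremum over these functionals with the infimum of $E\,d(\mu_\br,\pi_t)$ over couplings. Conditional sampling extends such a coupling to one of $\br$ and $\xi_t$.
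\end{proof}

\section{Rates of Convergence: the Lower Bound}\label{lower}

We prove Theorem \ref{main}(3) using a single test functional. Fix $\zeta\ge1$, and put $u=\zeta/b$, $s=1-e^{iu}$ and $\e=|s|$. Since $|1+sx|^2=1+\e^2x(1+x)$,
\[
\chi(\br):=|D_\br(s)|^{-2}=\prod_j(1-g(x_j)),\qquad g(x)=\frac{\e^2x(1+x)}{1+\e^2x(1+x)} .
\]
Put $g_0(x)=u^2x^2/(1+u^2x^2)$ and $\psi=\int_0^\infty g_0'(x)\Lambda x^{-\ka}\,dx$, which is a constant multiple of $u^\ka$. Direct differentiation gives
\be\label{gg0}
|g'(x)-g_0'(x)|\le\frac{Cu^2}{1+u^2x^2},\qquad\lim_{n\to\infty}\frac{g'(x)-g_0'(x)}{u^2}=1 .
\ee

The functional $\mu\mapsto|\hat\mu(\zeta/2)|^2$ is Lipschitz for $d_P$. Its expectation is $e^{-n\psi}$ at $\bar H(N_{\lambda,\ka})$, and it is
\[
A^*=E\bigl|E_\w e^{iuK}\bigr|^2
\]
at $\bar\mu_{n,\w}$. Since $n\psi$ does not depend on $n$, it suffices to find $\zeta$ for which
\be\label{goal}
|\log A^*+n\psi|\ge ch_n\qquad\text{for all large }n .
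\ee

\begin{lem}\label{cluster}
Let $Y_1,Y_2,\dots$ be $1$-dependent variables in $[0,1]$ with $E[1-Y_j]\le\eta$, where $\eta$ is small. Put $\theta_j=E[Y_1\cdots Y_j]/E[Y_1\cdots Y_{j-1}]$. Then $\theta_j=1+O(\eta)$. For $j\ge8$, $\theta_j$ is determined up to $O(\eta^3)$ by the law of $(Y_{j-7},\dots,Y_j)$.
\end{lem}

\begin{proof}
Set $Y_l=1$ for $l\le0$, and let $q_{j,i}=E\prod_{l=j-i+1}^j(1-Y_l)\le\eta^{\lceil i/2\rceil}$. Write $Y_l=1-(1-Y_l)$ successively for $l=j,j-1,\dots$, and use $1$-dependence. This gives
\[
\theta_j=1+\sum_{i\ge1}\frac{(-1)^iq_{j,i}}{\theta_{j-1}\cdots\theta_{j-i}} .
\]
By induction, $\theta_j\ge\frac12$ and $\theta_j=1+O(\eta)$. The terms with $i\ge5$ total $O(\eta^3)$. In the remaining terms, substitute $\theta_l=1+\sum_{i\le4}(-1)^iq_{l,i}+O(\eta^2)$.
\end{proof}

Let $A_m=E\chi(\bw_m)$. We claim that
\be\label{transfer}
\log A^*=\frac nL\log\frac{A_{9L}}{A_{8L}}+O(L\psi)
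\ee
for large $n$, with an implied constant that does not depend on $\zeta$.

Indeed, both $|E_\w e^{iuK}|^2$ and $\chi(\bw_m)$ are products of factors $|\phi_i(e^{iu})|^2$. By \eqref{riccati}, two solutions $\phi$ and $\phi'$ in the unit disc satisfy $|\phi_i-\phi_i'|\le r_i|\phi_{i-1}-\phi'_{i-1}|$. Divide the sites into blocks of length $L$, and let $W$ and $R$ each form a block of their own. Let $Y_j$ be the product of the factors in block $j$, computed after erasing all letters before block $j-1$. By Lemma \ref{tails}(1), these erasures change $A^*$, $A_{8L}$ and $A_{9L}$ by $O(n^{-10})$.

The variables $Y_j$ are $1$-dependent. Since $g(x)\le\e^2(1+2x^2)$, Lemma \ref{tails}(2) gives $E[1-Y_j]\le\eta:=CL\psi$. By Lemma \ref{cluster}, the ratios $\theta_j$ away from the ends all equal one number $\theta_*$, up to $O(\eta^3)$. Thus
\[
\log A^*=(n/L)\log\theta_*+O(\eta+n\eta^3/L).
\]
In the quotient $A_{9L}/A_{8L}$ the initial ratios cancel, and the ratios for the final letter $R$ agree up to $O(\eta^3)$. So $A_{9L}/A_{8L}=\theta_*+O(\eta^3)$, which proves \eqref{transfer}.

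\subsection{Case I: $\ka<1$}
Here we may take $\gamma=\ka$. By Lemma \ref{first} and \eqref{gg0},
\[
A_0-A_{-1}=-\int g'\fn=-\psi+O(\psi^2).
\]
For $m\ge1$, $\Delta_m:=A_m-2A_{m-1}+A_{m-2}$ is the expected mixed difference of $|D^{\alpha\alpha'}|^{-2}$ over $\alpha,\alpha'\in\{0,1\}$. By \eqref{deriv}, this mixed difference has modulus at most
\be\label{dom}
C\min(1,\e W)\min(1,\e R).
\ee
Hence $|\Delta_m|\le C\psi^2$. We claim that
\be\label{dead}
\sum_{m=1}^{9L}(\Delta_m-\psi^2)_+=o(L\psi^2).
\ee

Let $m_*=\log(1/\e)/|E\log\rho_0|$. Fix $\beta>0$, and consider any sequence $m=m(n)\in[\beta L,9L]$ with $|m-m_*|\ge\beta L$. As $\beta$ is arbitrary, it is enough to prove that $\Delta_m\le(1+o(1))\psi^2$ along such a sequence. By \eqref{dom} and \eqref{kesten}, we may restrict $(\e W,\e R)$ to a compact subset of $(0,\infty)^2$, at a cost that is an arbitrarily small multiple of $\psi^2$.

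Put $R_m=\sum_{i\le m}\rho_1\cdots\rho_i$, $W_m=\sum_{i\le m}\rho_i\cdots\rho_m$ and $\Pi=\rho_1\cdots\rho_m$. Uniformly on the compact set,
\[
D^{\alpha\alpha'}=\bigl(1+sW(\alpha+R_m)\bigr)\bigl(1+sR(\alpha'+W_m)\bigr)+sWR\,\Pi+o(1)
\]
in probability. There are two kinds of error terms. Families that include an interval containing neither end letter are negligible, because $\e S(\rho_1,\dots,\rho_m)\to0$ in probability. Touching pairs, with one interval at each end, are negligible because one of the two has at least $m/2$ letters.

If $m<m_*$, the law of large numbers gives $\Pi/\e\to\infty$ in probability. Then all four values of $|D^{\alpha\alpha'}|^{-2}$ tend to $0$, and $\Delta_m=o(\psi^2)$. If $m>m_*$, then $\Pi/\e\to0$, and the mixed difference factors. The pair $(R_m,W_m)$ converges in law to two independent copies of $R$. So, with $g_*(y)=y^2/(1+y^2)$, \eqref{kesten} gives
\[
\frac{\Delta_m}{u^{2\ka}}\to\Bigl(\int_0^\infty E\bigl[g_*(y(1+R))-g_*(yR)\bigr]\ka C_Ky^{-\ka-1}\,dy\Bigr)^2=\frac{\psi^2}{u^{2\ka}} .
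\]
This proves \eqref{dead}.

Put $\alpha_0=1-A_0=Eg(W+R+WR)$. The tail estimate for $WR$ gives $cL\psi\le\alpha_0\le CL\psi$ for large $n$, with constants independent of $\zeta$. For $m\le9L$ we now have
\[
1-A_m=\alpha_0+m\psi+O(L^2\psi^2),\qquad A_m-A_{m-1}\le-\psi+m\psi^2+o(L\psi^2).
\]
Expanding the logarithm to second order,
\begin{align*}
\log\frac{A_{9L}}{A_{8L}}&\le-L\psi+\tfrac{17}2L^2\psi^2-\tfrac12\bigl\{(\alpha_0+9L\psi)^2-(\alpha_0+8L\psi)^2\bigr\}+o(L^2\psi^2)\\
&=-L\psi-L\psi\,\alpha_0+o(L^2\psi^2).
\end{align*}
By \eqref{transfer}, $\log A^*+n\psi\le(C-c\zeta^\ka)L\psi$. Taking $\zeta$ large gives \eqref{goal}.

\subsection{Case II: $\ka\in[1,2)$}
Take $\zeta=1$. We first show that
\be\label{lin}
A_m=1-\int g'a_m+o(\epsilon_n)\qquad\text{for }0\le m\le9L .
\ee
For the spectrum of $\bw_m$,
\[
0\le\chi-1+\sum_jg(x_j)\le\min\Bigl(1,\sum_jg(x_j)\Bigr)\sum_{j\ge2}g(x_j).
\]
Split the last sum at $T=b/L^6$. By Lemma \ref{tails}(2), the terms with $x_j>T$ have expectation at most
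\[
Cg(T)p(T)^2+C\int_T^\infty g'(t)p(t)^2\,dt .
\]
This is $O(b^{-2}L^2\log L)$ if $\ka=1$ and $o(b^{-2})$ if $\ka>1$.

For the terms with $x_j\le T$, use $g(x_j)\le2\e^2Tx_j$. For the first factor, use $g(x)\le C\e x$. The resulting contribution is at most
\[
C\e^3T\,S\sum_{j\ge2}x_j\le2C\e^3Te_2 ,
\]
and it is also at most $CL$. Since $E\rho_0\le1$, the definition of $e_2$ gives $E[e_2;\max(W,R)\le n^3]\le CL^6$. The complementary event has probability $O(n^{-3})$. So these terms contribute $O(b^{-2})$, and \eqref{lin} follows.

Note that $(L\psi)^2=o(\epsilon_n)$ and $L\psi=o(h_n)$. By \eqref{transfer}, \eqref{lin} and \eqref{increment},
\be\label{last}
\log A^*=-n\int g'\fn-\frac nL\sum_{m=1}^{9L}c_m\int g'\delta_m+o(h_n).
\ee

Suppose that $\ka>1$. By \eqref{delta2}, we may subtract $\e^2(1+2x)$ from $g'$ in $\int g'\delta_m$. The difference is at most $C\e^2(1+x)\min\{1,\e(1+x)\}$ in modulus. Hence $|\int g'\delta_m|\le CL\e^{2+\delta}$, and the second term in \eqref{last} is $o(h_n)$. Since $\int\fn=ER$, Lemma \ref{first}, \eqref{gg0} and dominated convergence give
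\[
\int g'\fn=\psi+u^2\bigl(I(\infty)+ER+o(1)\bigr).
\]
As $nu^2=h_n$, Lemma \ref{deficit} yields $\log A^*+n\psi\ge ch_n$.

Suppose that $\ka=1$. Since $0\le g'\le\e^2(1+2x)$, Lemma \ref{second} gives
\[
\int g'\delta_m\le C\e^2\int_1^\infty\min\bigl(x^{-1},Lx^{-9/8}\bigr)\,dx\le C\e^2\log L .
\]
So the second term in \eqref{last} is at least $-o(h_n)$. By Lemma \ref{first} and \eqref{gg0},
\[
\int g'\fn=\psi+u^2I(1/u)+O(u^2L).
\]
Lemma \ref{deficit} again yields $\log A^*+n\psi\ge ch_n$. This proves \eqref{goal} in all cases and completes the proof of Theorem \ref{main}. \qed

\appendix

\section{Verification of Assumption \ref{a4}}\label{appA}

If $\w_0$ has the Beta$(\alpha,\beta)$ law with $\ka=\alpha-\beta$, then $1/(1+R)$ has the Beta$(\ka,\beta)$ law \cite{CL}. So $t^\ka q(t)$ is a multiple of $(t/(1+t))^\alpha$, and Assumption \ref{a4} holds with $\gamma=1$. For general laws we have the following criterion.

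\begin{prop}
Let Assumptions \ref{a1}--\ref{a3} hold. Suppose that $\log\rho_0$ has a smooth density $f$ with $\int(1+e^{\theta y})|f^{(k)}(y)|\,dy<\infty$ for all $k\ge0$ and some $\theta>\ka$. Then Assumption \ref{a4} holds for every $\gamma\in(0,1]$ such that $\ka+\gamma<\theta$ and $E[\rho_0^z]\ne1$ whenever $\ka<\operatorname{Re}z\le\ka+\gamma$. Every sufficiently small $\gamma$ has these properties.
\end{prop}

\begin{proof}
The density of $\log R$ is a mixture of translates of $f$. So it is smooth and has bounded variation.

In the strip $0\le\operatorname{Re}z\le\theta$, the function $M(z)=E[\rho_0^z]$ decays faster than any power of $|z|$. Hence $1-M$ has finitely many zeros in each closed substrip of the interior. The only zero on the line $\operatorname{Re}z=\ka$ is $\ka$, and it is simple. This proves the last claim.

For $0<\operatorname{Re}z<\ka$, the fixed point equation gives
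\[
E[R^z]=M(z)E[(1+R)^z],\qquad E[(1+R)^z]=\frac{\varphi(z)}{1-M(z)},\qquad\varphi(z)=E[(1+R)^z-R^z].
\]
The function $\varphi$ is holomorphic for $0<\operatorname{Re}z<\ka+1$. The function $\varphi(z)-zE[(1+R)^{z-1}]$ extends holomorphically to $\operatorname{Re}z<\ka+2$. Both grow polynomially on vertical lines. Thus $E[R^z]$ continues slightly beyond the line $\operatorname{Re}z=\ka+\gamma$, with rapid decay. Its only possible poles there are simple ones at $\ka$ and $\ka+1$.

Now shift the contour in the inversion formula $q(t)=(2\pi i)^{-1}\int t^{-z}E[R^z]\,dz$ and in its derivative. This gives $(t^\ka q(t))'=O(t^{-1-\gamma})$.
\end{proof}

If $\log\rho_0$ is normal with variance $\sigma^2$, then $M(z)=\exp(\sigma^2z(z-\ka)/2)$. The non-real solutions of $M(z)=1$ satisfy $|\operatorname{Re}z-\ka/2|\ge\sqrt{2\pi}/\sigma$. So $\gamma=1$ is allowed when $\sigma\le1$.

\section{Proof of the Second Part of Theorem \ref{local}}\label{appB}

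Fix $\ka$. Let $\mathcal X$ be the set of probability densities $f$ for $\log\rho_0$ with $\int e^{\ka y}f(y)\,dy=1$ and with finite norm $\int(1+(1+y_+)e^{\ka y})|f(y)|\,dy$. This is a complete metric space, and all its members satisfy Assumptions \ref{a1}--\ref{a3}.

Suppose that $f_j\to f$ in the weaker norm of $L^1((1+e^{\ka y})dy)$. The environments can then be coupled to agree at any given site with probability tending to $1$. Also, $\sup_jE[\rho_0^\theta]<1$ for each $\theta\in(0,\ka)$. Hence $R$ converges in law, with bounded moments of every order below $\ka$, and the numerator in \eqref{lambda} converges. Reflecting far to the left, as in the first step of Lemma \ref{four}, shows that the law of $\bar\mu_{n,\w}$ converges for each fixed $n$.

In the norm of $\mathcal X$ the denominator in \eqref{lambda} is continuous as well. It follows that the sets
\[
F_M=\{f\in\mathcal X:\ \cP_n\le Ma_n\text{ for all }n\}
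\]
are closed.

Suppose that $F_M$ contains a ball around some $f$. Let $\tilde f_j\in\mathcal X$ be the normal density with mean $-j$ and variance $2j/\ka$. Its norm is $O(j)$, and $\int ye^{\ka y}\tilde f_j(y)\,dy=j$. For small fixed $\delta>0$, all the densities
\[
f_j=(1-\delta/j)f+(\delta/j)\tilde f_j
\]
lie in the ball. They converge to $f$ in the weaker norm, but their values of $E[\rho_0^\ka\log\rho_0]$ converge to the value for $f$ plus $\delta$. By \eqref{lambda}, their constants $\lambda$ converge to some $\lambda'<\lambda(f)$.

Let $j\to\infty$ in the inequality $\cP_n\le Ma_n$, and then let $n\to\infty$. We find that, in the environment $f$, the measure $\bar\mu_{n,\w}$ converges in distribution to $\bar H(N_{\lambda',\ka})$. This contradicts Theorem \ref{known}, because that law is a nontrivial rescaling of the true limit. So each $F_M$ has empty interior. By Baire's theorem, some $f\in\mathcal X$ belongs to no $F_M$, and for this environment $\limsup\cP_n/a_n=\infty$. \qed

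\end{document}
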